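# Finite entailment of UCRPQs over ALC by one parity game and a spanning forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that finite entailment of unions of conjunctive regular path queries (UCRPQs) over ALC knowledge bases is 2ExpTime-complete. The algorithm solves one parity game and then labels the ABox. A winning strategy yields a finite countermodel through a graph cover. In this cover, Kruskal's algorithm reroutes any query match into a spanning forest, where local conditions exclude it.

## 1. Introduction

**Theorem.** *Finite entailment of UCRPQs over ALC knowledge bases is 2ExpTime-complete.*

**Previous work.** The theorem is due to Gutiérrez-Basulto, Gutowski, Ibáñez-García and Murlak [1], who take the lower bound from Ortiz and Šimkus [5]. Their upper bound uses nineteen lemmas and the coloured blocking theorem of [6]. It alternates two reductions, one on queries and one on models, each with its own unravelling and fixpoint algorithm. The reductions are linked by environments, reducts and several notions of consistency.

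Later work treats query containment under richer schemas [2]. Gutowski [3] proves decidability for ALC extended with nominals and regular expressions, though, as reported in [4], without a complexity bound. I know of no proof of the theorem simpler than that of [1].

**What is new.** The contribution is the proof. Proposition 5 characterises the existence of a finite countermodel by local conditions and a single condition on closed walks, which is a parity condition. The key step is the spanning-forest argument of Lemma 4.

There is no recursion on entailment problems, no rewriting of queries by level, and no blocking. Arbitrary ABoxes, individual names in queries and disconnected queries are handled directly. Apart from routine normalisation and determinisation, the upper bound imports only the textbook theorem on parity games stated in Section 5. Section 6 adds a direct proof of the lower bound.

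**The idea.** If a step of the query automaton lies on a cycle in a finite model, then the automaton can undo that step by going round the cycle. We record this by adding a backward arc. The parity condition says that every cycle has been recorded, so a path takes only boundedly many steps that cannot be undone. In a suitable cover, all such steps of a match fit into one spanning forest. The other steps can be rerouted through that forest using backward arcs.

**Borrowed ideas.** The ordering of states in Lemma 2 is the tape construction of Bojańczyk and Parys [7], as used in [1]. Labelling elements by small queries is standard and also occurs in [1]. Removing short cycles by a product with a group is classical; see Otto [8]. Reversing transitions on cycles is inspired by work on profinite closures of regular languages [10]. Conditions on infinite paths are used to recognise finite models in [11] and [4]. We prove everything we need from these sources.

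## 2. Queries as reachability patterns

A knowledge base $\mathcal K$ consists of a TBox and an ABox. The ABox is a nonempty finite set of assertions $A(a)$ and $r(a,b)$. Its individuals form the set $\mathrm{Ind}$ and are interpreted as themselves. After the usual polynomial normalisation, each TBox axiom is *Boolean*, *universal* or *existential*:

$$A_1\sqcap\dots\sqcap A_i\sqsubseteq B_1\sqcup\dots\sqcup B_j,\qquad A\sqsubseteq\forall r.B,\qquad A\sqsubseteq\exists r.B .$$

A UCRPQ $\Phi$ is a finite disjunction of existentially closed conjunctions of atoms $A(x)$ and $E(x,y)$. Here $E$ is a regular expression over role names, and the arguments are variables or individuals. As usual, we assume that these individuals occur in the ABox. A *countermodel* is a model of $\mathcal K$ that does not satisfy $\Phi$. We must decide whether a finite one exists.

Let $N$ be the input size, and let $m$, with $1\le m\le N$, bound the number of atoms in a disjunct. We consider only concept and role names occurring in the input.

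### Nets

Let $(Q,\delta)$ be the disjoint union of complete deterministic automata for the expressions in $\Phi$, or a single state if there are no expressions. Then $n=|Q|\le 2^{O(N)}$.

A *net* is a finite set of elements with facts of the forms $A(u)$ and $P_{pq}(u,v)$, where $p,q\in Q$. We view the fact $P_{pq}(u,v)$ as an *arc* $(u,p)\to(v,q)$. A *match* of a conjunction of such atoms is an assignment $h$, fixing individuals, such that:

- for each atom $A(x)$, the fact $A(h(x))$ is present;
- for each atom $P_{pq}(x,y)$, there is a directed **path** of arcs, possibly empty, from $(h(x),p)$ to $(h(y),q)$.

The following is immediate.

> **(M)** A map between nets preserves matches if it preserves unary facts, sends the ends of every arc to the ends of a path, and fixes the individuals in the query.

The *forward arcs* of an $r$-edge from $u$ to $v$ are $(u,p)\to(v,\delta(p,r))$ for $p\in Q$. The net of a finite interpretation consists of its unary facts and the forward arcs of its edges.

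Replace each atom $E(x,y)$ of $\Phi$ by $\bigvee_q P_{pq}(x,y)$, where $p$ is the initial state for $E$ and $q$ ranges over its final states. Distributing gives a disjunction $\Psi$ of $2^{\mathrm{poly}(N)}$ conjunctions, each with at most $m$ atoms. A finite interpretation satisfies $\Phi$ exactly when its net *satisfies* $\Psi$, meaning that some disjunct has a match.

### Probes

A *probe* is a conjunction of at most $2m$ atoms of the forms $A(x)$ and $P_{pq}(x,y)$, with no individuals and with a distinguished variable $z$. We identify probes up to renaming of the other variables. A probe is *true at* $v$ if it has a match sending $z$ to $v$.

To *attach* a set $t$ of probes at $v$, add the atoms of each probe in $t$ as facts, with $v$ in place of $z$ and fresh elements in place of its other variables.

**Lemma 1 (cutting).** *Let nets $S_1,S_2$ share just one element $v$, with all individuals in $S_1$. Let $t$ contain every probe true at $v$ in $S_2$. If $S_1\cup S_2$ satisfies $\Psi$, then so does $S_1$ with $t$ attached at $v$.*

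*Proof.* Fix a match of a disjunct and its witnessing paths. Let $Y$ be the set of variables sent outside $S_1$. Cut the paths at all intermediate visits to $\{v\}\times Q$. Each piece lies within $S_1$ or within $S_2$.

Each end of a piece in $S_2$ either lies in $\{v\}\times Q$ or is an end of the original path belonging to a variable in $Y$. So the piece is described by an atom $P_{pq}$ over $Y\cup\{z\}$, with $z$ standing for $v$. Describe the unary facts of $S_2$ used by the match in the same way.

Each resulting atom that mentions only $z$ is a probe by itself. At most $2m$ of the atoms mention $Y$, since only the first and last piece of a path can do so. Together these form one probe $\psi$. All these probes are true at $v$ in $S_2$, so they belong to $t$.

Now send $Y$ to the attached copy of $\psi$ and leave the other variables in place. The required unary facts are present, and each piece in $S_2$ is replaced by an attached arc. ∎

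### Ordering the states

An *ordering* is a list $\pi=(\pi(1),\dots,\pi(n))$ of all the states. For a role $r$, consider the sequence

$$\delta(\pi(1),r),\ \dots,\ \delta(\pi(n),r).$$

The ordering $\pi\cdot r$ lists its distinct entries in order of first occurrence, followed by the remaining states in some fixed order. The *level* of $(\pi,r)$ is the length of the longest prefix of the sequence without repetitions.

**Lemma 2.** *The position of $\delta(\pi(i),r)$ in $\pi\cdot r$ is $i$ if $i$ is at most the level of $(\pi,r)$, and is less than $i$ otherwise.*

*Proof.* In the first case, the first $i$ entries are distinct and keep their positions. In the second, they take fewer than $i$ values, and these values come first in $\pi\cdot r$. ∎

## 3. Two lemmas on graphs

Graphs are finite and directed, and may have loops and parallel edges. Each edge has a *rank* in $\{0,\dots,n\}$. A *closed walk* is nonempty and follows edge directions. *Cycles*, *forests* and *components* ignore directions. Cycles repeat no vertex or edge, and may have length one or two.

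A graph is *$s$-sparse* if every cycle has more than $s$ edges whose rank is the least rank on that cycle.

A *cover* of $G$ is a graph $H$ with a surjective rank-preserving homomorphism to $G$, such that every edge leaving the image of a vertex $v$ is the image of an edge leaving $v$. Any labels on vertices and edges of $G$ are inherited by $H$.

**Lemma 3.** *For every $s$, every graph has a finite $s$-sparse cover.*

*Proof.* For a finite set $E$, there is a finite group $\Gamma$ with elements $g_e$, $e\in E$, in which no nonempty reduced word of length at most $s$ evaluates to $1$. Indeed, let $W$ be the set of reduced words of length at most $s$ in the free group on $E$. Right multiplication by $e$ is a partial injection of $W$. Extend it to a permutation $g_e$ of $W$. The permutation given by a word $w\in W$ then sends the empty word to $w$.

We treat the ranks $k=n,\dots,0$ in turn, using the fact that covers compose. Suppose the cycles of least rank greater than $k$ in the current graph $H$ are as required. Take $\Gamma$ for the set $E$ of rank-$k$ edges of $H$, and put $g_e=1$ for the other edges. Define a cover on $V(H)\times\Gamma$ by giving each edge $e\colon u\to v$ the copies

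$$(u,\gamma)\to(v,\gamma g_e),\qquad\gamma\in\Gamma .$$

A cycle of least rank greater than $k$ has a constant second coordinate. It is therefore a copy of a cycle of $H$, and is as required.

On a cycle of least rank $k$, read off the projections of the rank-$k$ edges, with exponent $\pm1$ according to direction. This nonempty word evaluates to $1$. It is reduced: the second coordinate is constant between consecutive rank-$k$ edges, so a factor $ee^{-1}$ or $e^{-1}e$ would traverse the same copy of $e$ twice. Hence its length exceeds $s$. ∎

**Lemma 4.** *Let $H$ be $s$-sparse and let $F$ be a set of at most $s$ edges. Then $H$ has a spanning forest $T\supseteq F$ in which the ends of every edge $e$ of $H$ are connected by edges of rank at least $\operatorname{rank}(e)$.*

*Proof.* Run Kruskal's algorithm [9]. Scan the edges by decreasing rank, taking those in $F$ first within each rank. Keep an edge unless it closes a cycle with edges already kept.

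The ends of a rejected edge $e$ are connected by earlier kept edges, which have rank at least $\operatorname{rank}(e)$. If $e$ were in $F$, then all edges of least rank on the cycle it closes would be in $F$. This contradicts sparseness. ∎

## 4. Certificates for finite countermodels

A *label* is a pair $\lambda=(t,\pi)$ of a set of probes and an ordering, such that the set $\{A: A(z)\in t\}$ satisfies the Boolean axioms. We write $A\in\lambda$ for $A(z)\in t$. For a vertex $v$ with label $\lambda_v=(t_v,\pi_v)$, we write $\langle v,i\rangle$ for $(v,\pi_v(i))$ and call $i$ its *position*.

Consider an $r$-edge of rank $k$ between labelled vertices, from $u$ to $v$. Its *level* is the level of $(\pi_u,r)$. Besides its forward arcs, it has the *backward arcs*

$$\langle v,i\rangle\to\langle u,i\rangle\qquad(1\le i\le k).$$

The *net of the quadruple* $(\lambda_u,r,k,\lambda_v)$ consists of two distinct elements $u,v$ and these forward and backward arcs, with $t_u$ attached at $u$ and $t_v$ at $v$. The quadruple is a **tile** if:

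- **(T1)** $\pi_v=\pi_u\cdot r$, and the rank is at most the level;
- **(T2)** for each axiom $A\sqsubseteq\forall r.B$, if $A\in\lambda_u$ then $B\in\lambda_v$;
- **(T3)** in its net, every probe true at $u$ is in $t_u$, and every probe true at $v$ is in $t_v$.

A **certificate** is a graph with labelled vertices, in which each edge has a role and a rank and forms a tile with the labels of its ends, such that:

- **(C1)** for each axiom $A\sqsubseteq\exists r.B$, every vertex $u$ with $A\in\lambda_u$ has an $r$-edge to a vertex $v$ with $B\in\lambda_v$;
- **(C2)** on every closed walk, the least rank equals the least level.

A **root labelling** gives each individual $a$ a label $\lambda_a$ so that:

- **(R1)** $A\in\lambda_a$ for each assertion $A(a)$, and each assertion $r(a,b)$ satisfies (T2);
- **(R2)** the net on $\mathrm{Ind}$ formed by the forward arcs of the role assertions, with $t_a$ attached at each $a$, does not satisfy $\Psi$.

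**Proposition 5.** *A finite countermodel exists if and only if there is a root labelling each of whose labels occurs in some certificate.*

### From a countermodel to a certificate

Let $\mathcal I$ be a finite countermodel, and let $t(d)$ be the set of probes true at $d$ in its net. Form a graph whose vertices are all pairs $(d,\pi)$ of an element and an ordering. Label $(d,\pi)$ by $(t(d),\pi)$. For each $(d,d')\in r^{\mathcal I}$ and each $\pi$, add an $r$-edge

$$(d,\pi)\to(d',\pi\cdot r).$$

Define the rank of an edge as the largest $k$ such that it lies on a closed walk whose edges all have level at least $k$. If it lies on no closed walk, its rank is $0$.

Ranks are at most levels, so (T1) holds. On a closed walk of least level $\ell$, all ranks are at least $\ell$, and an edge of level $\ell$ has rank $\ell$. This gives (C2). Conditions (T2) and (C1) hold because $\mathcal I$ is a model.

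For (T3), take an edge $(d,\pi)\to(d',\pi')$ of rank $k$. Map the net of its quadruple to the net of $\mathcal I$: send the two ends to $d$ and $d'$, and send each attached probe along a match witnessing its truth. To apply (M), only the backward arcs need checking.

Let $1\le i\le k$. The edge lies on a closed walk with all levels at least $i$. By Lemma 2, the rest of this walk preserves position $i$. It therefore gives a path from $(d',\pi'(i))$ to $(d,\pi(i))$ in the net of $\mathcal I$, as required. By (M), every probe true at an end is true at its image. This is (T3).

Finally, fix any ordering $\pi$ and put $\lambda_a=(t(a),\pi)$. These labels occur in the certificate and satisfy (R1). The net in (R2) maps to the net of $\mathcal I$ in the same way, so by (M) it does not satisfy $\Psi$.

### From certificates to a countermodel

For each individual $a$, take a certificate with a vertex $v_a$ labelled $\lambda_a$. Let $G$ be their disjoint union, and put $b=n\,|E(G)|$.

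**Step 1: paths have few irreversible arcs.** We regard forward arcs of different edges as different, so $G$ has $b$ forward arcs. Call the forward arc of $e\colon u\to v$ that starts at $\langle u,i\rangle$ *reversible* if $i\le\operatorname{rank}(e)$. By (T1) and Lemma 2, it then ends at $\langle v,i\rangle$, and its reverse is a backward arc.

Suppose a path of forward arcs in $G$ uses an arc twice, and let $i$ be the position at which that arc starts. Positions never increase, so the position stays $i$ from the first use until the second begins. By Lemma 2, all edges of the corresponding closed walk have level at least $i$. By (C2), they have rank at least $i$. So the repeated arc is reversible.

Thus a path of forward arcs in $G$ uses irreversible arcs at most $b$ times. By projection, the same bound holds in every cover of $G$.

**Step 2: the model.** Put $s=mb\,(n|\mathrm{Ind}|+1)$, and take an $s$-sparse cover $H$ of $G$ by Lemma 3. For each individual $a$, choose a vertex above $v_a$ and name it $a$. Discard the components without an individual. Each remaining component contains exactly one.

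Define $\mathcal J$ on the vertices of $H$. Let $A^{\mathcal J}=\{v:A\in\lambda_v\}$, and let $r^{\mathcal J}$ consist of the $r$-edges of $H$ and the assertions $r(a,a')$. By the definition of labels, (T2), (C1) and (R1), $\mathcal J$ is a finite model of $\mathcal K$. Suppose for a contradiction that its net satisfies $\Psi$.

**Step 3: move the match into a forest.** Fix a match, and choose witnessing paths that repeat no element–state pair. Each path uses at most $n|\mathrm{Ind}|$ arcs of role assertions. These cut it into at most $n|\mathrm{Ind}|+1$ paths of forward arcs in $H$.

Let $F$ be the set of edges of $H$ that supply an irreversible arc to one of the witnessing paths. By Step 1, $|F|\le s$. Take a spanning forest $T\supseteq F$ from Lemma 4.

Let $S(T)$ be the net on the vertices of $T$ with:

- the forward arcs of the role assertions;
- the forward and backward arcs of the edges of $T$;
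- $t_v$ attached at every vertex $v$.

The same assignment is a match in $S(T)$. Its unary facts come from the attached probes $A(z)$. The assertion arcs and irreversible arcs that it uses are present.

It remains to replace each reversible arc $\langle u,i\rangle\to\langle v,i\rangle$ by a path. By Lemma 4, $u$ and $v$ are connected in $T$ by edges of rank at least $i$. Each such edge has arcs in both directions at position $i$. These give the required path, so $S(T)$ satisfies $\Psi$.

**Step 4: remove leaves.** If $T$ has an edge, it has a leaf $w$ that is not an individual. Let $e$ be the edge at $w$, and let $v$ be its other end. Write $S(T)=S_1\cup S_2$, where $S_2$ is the net of the tile of $e$, including the probes attached at $v$ and $w$, and $S_1$ is the rest. They share only $v$.

By (T3), $t_v$ contains every probe true at $v$ in $S_2$. By Lemma 1, $S_1$ with $t_v$ attached at $v$ satisfies $\Psi$. This net is $S(T-w)$.

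Repeat until $T$ consists of the individuals alone. Then $S(T)$ is the net in (R2), and it satisfies $\Psi$. This contradiction shows that $\mathcal J$ is a countermodel, and proves Proposition 5. ∎

## 5. The upper bound

We use the following standard theorem (see [12]). In a parity game with $p$ positions and $d$ priorities, the winning regions can be computed in time $p^{O(d)}$. Moreover, each player has one positional strategy that wins from every position in that player's region.

Consider this game. At a label $\lambda$, Adam picks an axiom $A\sqsubseteq\exists r.B$ with $A\in\lambda$. Eve answers with a tile $(\lambda,r,k,\lambda')$ such that $B\in\lambda'$, and play continues from $\lambda'$. A player who cannot move loses.

The game positions are thus labels, label–axiom pairs and tiles. A tile of rank $k$ has priority $2k$ if its level is $k$, and $2k+1$ otherwise. All other game positions have priority $2n+1$. Eve wins an infinite play if the least priority seen infinitely often is even. Since ranks are at most levels:

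> **(∗)** In a nonempty set of tiles, the least priority is even if and only if the least rank equals the least level.

**Lemma 6.** *A label occurs in a certificate if and only if Eve wins from it.*

*Proof.* Given a certificate, Eve follows its edges, as (C1) allows. In an infinite play, the edges used infinitely often are exactly the edges of some closed walk. She wins by (C2) and (∗).

Conversely, fix a positional winning strategy for Eve. Take her winning labels as vertices, and the tiles she chooses from them as edges. She can always move, so (C1) holds. Repeating any closed walk forever is a play that follows her strategy, so (∗) gives (C2). ∎

**Algorithm.** Compute all labels and tiles, and solve the game. Report that $\Phi$ is not finitely entailed exactly when some root labelling uses only labels from which Eve wins. This is correct by Proposition 5 and Lemma 6.

**Running time.** A probe consists of at most $2m$ atoms chosen from $(\mathrm{poly}(N)+n^2)(4m+1)^2$ possibilities. So there are $2^{\mathrm{poly}(N)}$ probes. There are $n!$ orderings. Hence the numbers of labels, of quadruples and of assignments of labels to individuals are all at most $2^{2^{\mathrm{poly}(N)}}$.

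The nets in (T3) and (R2) have size $2^{\mathrm{poly}(N)}$, and each conjunction evaluated in them has $O(m)$ variables. Each test therefore takes time $2^{\mathrm{poly}(N)}$, by trying all assignments and checking reachability.

The game has $O(n)$ priorities, so it is solved in time

$$\left(2^{2^{\mathrm{poly}(N)}}\right)^{O(n)}=2^{2^{\mathrm{poly}(N)}}.$$

This proves membership in 2ExpTime. ∎

## 6. The lower bound

Hardness is known [5, 1]. We include a standard-style reduction that applies directly to finite models.

Alternating exponential space equals 2ExpTime [13]. Fix an alternating exponential-space machine $M$ and an input. We may assume the following:

- All computations halt, and each non-halting configuration has two successors.
- A configuration is a word $c_0\dots c_{L-1}$ over a fixed alphabet $\Sigma$, where $L=2^k$ and $k$ is polynomial in the input length.
- Its two end cells hold fixed markers, and exactly one cell carries the state.
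- For $0<j<L-1$ and $d\in\{1,2\}$, letter $j$ of the $d$-th successor is $f_d(c_{j-1},c_j,c_{j+1})$, for a fixed function $f_d$.

Use distinct role names $0,1,\#_1,\#_2$ and the letters of $\Sigma$. The *code* of a configuration is a path spelling

$$\mathrm{bin}(0)\,c_0\ \mathrm{bin}(1)\,c_1\ \cdots\ \mathrm{bin}(L-1)\,c_{L-1},$$

with $k$-bit addresses.

A *candidate* is a possibly infinite tree of codes of non-rejecting configurations, starting with the initial one. An existential configuration is followed by a $\#_d$-edge and another code for one $d$, a universal configuration for both $d$, and an accepting configuration by nothing. Successive codes need not respect the transitions of $M$.

**The knowledge base.** Let each element store, in polynomially many concept names, the current address, the offset within the current block of $k+1$ letters, the state seen so far in this code, and a flag for the initial code. One individual carries the initial values.

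Each stored bit $B$ of an $r$-successor is a polynomial-size Boolean function $C$ of the current bits. Enforce it by $C\sqsubseteq\forall r.B$ and $\neg C\sqsubseteq\forall r.\neg B$. The stored bits also determine the required continuations. Enforce these by axioms $C\sqsubseteq\exists r_1.\top\sqcup\dots\sqcup\exists r_j.\top$, with $\bot$ on the right for a completed code that has no state or a rejecting one.

This knowledge base has polynomial size. Every candidate expands to a model. By following the required edges, one finds a homomorphic image of a candidate in every model.

**The query.** Put $X=0\cup1$ and $Z=X\cup\Sigma$. For every $d$ and all letters $c,c',c'',g$ with $g\ne f_d(c,c',c'')$, include the disjunct $\exists x,y\,\bigwedge_{i=0}^kE_i(x,y)$, where

$$E_0=c\,X^k\,c'\,X^k\,c''\,Z^*\,\#_d\,Z^*\,g,$$

$$E_i=\bigcup_{\beta\in\{0,1\}}c\,X^{i-1}\,\beta\,Z^*\,\#_d\,Z^*\,\beta\,X^{k-i}\,g\qquad(1\le i\le k).$$

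In a candidate, all these atoms refer to the unique path from $x$ to $y$. The atom $E_0$ says that this path starts with letters $c,c',c''$ in cells $j-1,j,j+1$ of one code, and ends with $g$ in some cell $j'$ of its $\#_d$-successor. The atom $E_i$ says that $j$ and $j'$ agree in bit $i$.

A candidate therefore falsifies the query exactly when it respects all transitions. In that case it is an accepting computation tree, and it is finite because $M$ halts.

So if $M$ accepts, there is a finite countermodel. Conversely, any countermodel contains a homomorphic image of a candidate. That candidate must falsify the query, so $M$ accepts. Since 2ExpTime is closed under complement, finite entailment is 2ExpTime-hard. This completes the proof of the theorem. ∎
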